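\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Multi-solitons for capillary-gravity waves]{Multi-solitons for capillary-gravity water waves:\\ large amplitudes, three dimensions and uniqueness}
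\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct water waves of finite depth with surface tension which converge to a prescribed sum of solitary waves, without smallness or stability assumptions. In horizontal dimension one the solitary waves are arbitrary subcritical ones. In horizontal dimension two, where their decay is algebraic, they are assumed nondegenerate. We also prove that the multi-solitons of Ming, Rousset and Tzvetkov are unique, with no assumption on the rate of convergence.
\end{abstract}
\maketitle

\section{Introduction}

Let a layer of perfect irrotational fluid move over a flat bottom under gravity and surface tension. In units where the gravity and the depth at rest equal $1$, it fills the set $\{(x,z)\in\R^d\times\R:\,-1<z<\eta(t,x)\}$, with $d=1$ or $2$. Denote by $\varphi$ the trace of the velocity potential on the surface, by $G[\eta]$ the Dirichlet--Neumann operator and by $b>0$ the surface tension. The equations are \cite{Za,La}
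\begin{equation}\label{ww}
\p_t\eta=G[\eta]\varphi,\qquad
\p_t\varphi=-\frac{|\na\varphi|^2}2+\frac{(G[\eta]\varphi+\na\varphi\cdot\na\eta)^2}{2(1+|\na\eta|^2)}-\eta+b\dv\frac{\na\eta}{\sqrt{1+|\na\eta|^2}}.
\end{equation}
The potential of a solitary wave need not be square integrable. We therefore use the unknown $U=(\eta,v)$, $v=\na\varphi$, and the spaces
\[
X^\sigma=\{(\eta,v)\in H^{\sigma+1}\times H^{\sigma-1/2}:\ \curl v=0\},
\]
with norm $\|\cdot\|_\sigma$. The energy space is $X^0$. If $\cH$ is the energy, \eqref{ww} becomes
\begin{equation}\label{ham}
\p_tU=J\cH'(U),\qquad J(g_1,g_2)=-(\dv g_2,\na g_1).
\end{equation}
For a vector or a vector field $a$, the momentum and its gradient are $\cP_a(U)=\int\eta\,a\cdot v$ and $\cP_a'U=(a\cdot v,a\eta)$.

By a \emph{solitary wave} of velocity $c\in\R^d$ we mean a nonzero $Q\in X^\infty$, with $1+\eta>0$, such that $Q(x-ct)$ solves \eqref{ham} and $c$ is subcritical:
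\[
|c|^2<c_*^2:=\inf_{k>0}\,(1+bk^2)\frac{\tanh k}k .
\]
We attach to it the symmetric form $L=\cH''(Q)-\cP'_c$ on $X^0$ and the linearized operator $A=JL$, with domain $X^{3/2}$. The basic example is the following; see also \cite[Theorem 1.1 and \S3.2]{MRT}.

\begin{theorem}[Amick--Kirchg\"assner \cite{AK}, Mielke \cite{Mi}]\label{AK}
Let $d=1$ and $\beta=b-\frac13>0$. For small $\varepsilon>0$ and $c^2=(1+\varepsilon^2)^{-1}$ there is a solitary wave $Q_c=(\eta_c,\p_x\varphi_c)$, smooth in $c$, with $|\p_x^kQ_c|\le C_k\varepsilon^{2+k}e^{-d_0\varepsilon|x|}$ for some $d_0>0$. If $\nu=\varepsilon/(2\sqrt\beta)$, then $\varepsilon^{-2}\eta_c(X/\nu)\to-\sech^2X$ as $\varepsilon\to0$. Moreover $\frac d{dc}\cP_1(Q_c)\ne0$, and $A$ has no eigenvalue outside $i\R$.
\end{theorem}

Ming, Rousset and Tzvetkov \cite{MRT} proved that a sum of two such waves is the large time limit of a solution of \eqref{ww}, and noted that their argument applies to any number of them. Their proof uses the stability and the exponential decay of the waves, and it does not address uniqueness. Audiard \cite{Au} obtained a similar result for the Euler--Korteweg system. Much more is known for semilinear equations. After the work of Merle \cite{Me}, Martel \cite{Ma} proved existence and uniqueness for the generalized KdV equations. Unstable waves were treated in \cite{CMM}, long range interactions in \cite{KMR}, and uniqueness under a polynomial rate of convergence in \cite{CF}.

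The system \eqref{ww} has many other solitary waves, for instance those of \cite{IK} for weak surface tension and the fully localized waves of \cite{GS,BGSW,BGW,GLLWY1} for $d=2$. When $d=2$, we call $Q$ \emph{nondegenerate} if:
\begin{enumerate}
\item[(N1)] $\ker L$ is spanned by $\p_1Q$ and $\p_2Q$;
\item[(N2)] the matrix $\la L\Xi_i,\Xi_k\ra$, where $L\Xi_i=\cP'_{e_i}Q$, is invertible;
\item[(N3)] for real $\omega\ne0$, the Hermitian form $L$ is nondegenerate on $\ker(A-i\omega)$.
\end{enumerate}
The matrix in (N2) is the derivative of the momentum with respect to the velocity. These conditions allow any Morse index and any number of unstable eigenvalues. Condition (N3) is automatic if the Morse index of $L$ is at most one, because a neutral eigenvector and its conjugate would span a neutral plane in $X^0/\ker L$.

\begin{theorem}\label{exist}
Let $d\in\{1,2\}$, $b>0$, $s\ge0$ and $h_1,\dots,h_N\in\R^d$. Let $Q_j=(\eta_j,\na\varphi_j)$, $1\le j\le N$, be solitary waves with distinct velocities $c_j$. If $d=2$, assume that they are nondegenerate. Then \eqref{ww} has a solution on some interval $[T,\infty)$ such that
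\[
\Big\|(\eta,\varphi)(t)-\sum_j(\eta_j,\varphi_j)(\cdot-c_jt-h_j)\Big\|_{H^s\times H^s}\le
\begin{cases}Ce^{-\delta t}\ \text{ for some }\delta>0,&d=1,\\ C_\epsilon t^{-1+\epsilon}\ \text{ for every }\epsilon>0,&d=2.\end{cases}
\]
\end{theorem}

Our second result shows that the solution of \cite{MRT} is the only one.

\begin{theorem}\label{unique}
Let $d=1$, $b>\frac13$ and $N\ge1$. There is $\varepsilon^*>0$ with the following property. Let $Q_{c_1},\dots,Q_{c_N}$ be waves of Theorem~\ref{AK} with distinct speeds, of either sign, and parameters $\varepsilon_j\le\varepsilon^*$. Let $U\in C_b([T,\infty);X^{20})$ solve \eqref{ham}, and assume that
\[
\lim_{t\to\infty}\Big\|U(t)-\sum_jQ_{c_j}(\cdot-y_j(t))\Big\|_0=0
\]
for continuous functions $y_j$ with $|y_i-y_j|\to\infty$ for $i\ne j$. Then $y_j(t)-c_jt$ has a limit $h_j$, and $U$ converges exponentially to $\sum_jQ_{c_j}(\cdot-c_jt-h_j)$. Two such solutions with the same $c_j$ and $h_j$ coincide.
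\end{theorem}

Two restrictions remain. Uniqueness without a rate is proved only for small one-dimensional waves. For $d=2$, nondegeneracy is an assumption, which we do not verify here for a particular wave, and we do not know whether (N3) is needed. The spectral analysis of the KP-I lump is done in \cite{LW}, and that of the small water waves modelled on it in \cite{GLLWY2}.

In \cite{MRT}, an approximate solution with a fast exponential decay overcomes the exponential loss in the quasilinear energy estimate. Algebraic tails rule this out. We build instead an approximate solution with error $O(t^{-K})$, $K$ arbitrary, and prove nonlinear energy estimates which lose only a fixed power of $t$. They rest on a version of the moving derivative that \cite{MRT} uses for the linearized system. The negative directions of $L$ are handled by the theory of Pontryagin spaces, as in \cite{LZ}, and by the topological argument of \cite{CMM}.

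As in \cite{Ma}, the main point in Theorem~\ref{unique} is that convergence implies exponential convergence. Martel's proof uses that KdV radiation travels in one direction, whereas here it travels in both. We use instead that a small solitary wave is almost reflectionless. This comes from the Miura transformation, in the spirit of \cite{MV}.

Section~\ref{sprel} contains the estimates on the Hamiltonian and the spectral facts. Sections~\ref{serr} and~\ref{sapp} construct the approximate solution. Theorem~\ref{exist} is proved in Section~\ref{snl} and Theorem~\ref{unique} in Section~\ref{suniq}.

\section{Preliminaries}\label{sprel}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the pairing of $L^2$, and $R(U)=\p_tU-J\cH'(U)$. Constants may depend on a positive lower bound for $1+\eta$.

\subsection{Estimates on the Hamiltonian}
We flatten the fluid onto $\Sigma=\R^d\times(-1,0)$ and set
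\[
P=\begin{pmatrix}(1+\eta)I&-(1+z)\na\eta\\-(1+z)\na\eta^t&\frac{1+(1+z)^2|\na\eta|^2}{1+\eta}\end{pmatrix}.
\]
For a field $F$ on $\Sigma$ let $\cT F=\na_{x,z}\phi$, where $\phi$ vanishes at $z=0$ and $\int_\Sigma(P\na_{x,z}\phi+F)\cdot\na_{x,z}\phi'=0$ for all $\phi'$ vanishing at $z=0$. The gradient of the flattened potential is $W(U)=(1+\cT P)(v,0)$, and
\begin{equation}\label{H}
\cH(U)=\frac12\int_\Sigma PW\cdot W+\int\Big(\frac{\eta^2}2+b\big(\sqrt{1+|\na\eta|^2}-1\big)\Big).
\end{equation}
This makes sense when $\curl v\neq0$, and we always use this extension. Since $W$ minimizes the first integral, $\cH'$ is computed by differentiating only $P$ and $(v,0)$. Its components are thus \emph{densities}, that is, expressions $\int_{-1}^0F(z,\eta,\na\eta,\na^2\eta,W,\na_xW)\,dz$ with $F$ smooth. Put
\[
[h]_m(x)=\sum_{|\alpha|\le m}\|e^{-\delta_0|\cdot-x|}\p^\alpha h\|,
\]
and write $[h]$ when the value of $m$ is unimportant.

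\begin{lem}\label{local}
Let $\cG$ be a density or the trace of $W$ at $z=0$, let $n\ge1$, and let $U$ stay in a bounded subset of $H^6$. For small $\delta_0$ we have the pointwise bound $|d^n\cG(U)(h_1,\dots,h_n)|\lesssim\prod_i[h_i]_4$.
\end{lem}
\begin{proof}
Fix $x$ and let $\varpi=e^{-\delta_0\la\cdot-x\ra}$. Testing with $\varpi^{2k}\phi$ and using Poincar\'e's inequality, as in \cite[\S3.1]{MRT}, gives $\|\varpi^k\cT F\|\lesssim\|\varpi^kF\|$ when $k\delta_0$ is small. By elliptic regularity the same holds in $H^3(\Sigma)$. Differentiating the equation of $W$, with $h_1=(\zeta_1,v_1)$, gives
\begin{equation}\label{dW}
d^nW(h_1,\dots,h_n)=1_{n=1}(1+\cT P)(v_1,0)+\cT\sum_{\emptyset\ne I\subset\{1,\dots,n\}}d^{|I|}P(h_I)\,d^{n-|I|}W(h_{I^c}).
\end{equation}
As $H^3(\Sigma)$ is an algebra, induction yields $\|\varpi^nd^nW\|_{H^3}\lesssim\prod\|\varpi h_i\|_{H^4}$. We conclude by the embedding $H^3(\Sigma)\subset C^1$ and the chain rule.
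\end{proof}

Densities commute with translations, so the chain rule gives similar bounds for their derivatives in $x$. We also have $|[\cH''(U),\chi]h|(x)\lesssim[(\chi-\chi(x))h](x)$. The next estimate is not local, but it loses no derivative.

\begin{lem}\label{tame}
Let $I(U)=\int_\Sigma\theta(x)F(z,\eta,\na\eta)W\cdot W+\int\theta(x)F_0(\eta,\na\eta)$, where $F$, $F_0$ are smooth and $F_0$ vanishes to second order at $0$. If $r\ge3$, $|\sigma|\le r$, $n\ge2$ and $U$ is bounded in $X^r$, then
\[
|d^nI(U)(h_1,\dots,h_n)|\lesssim\|\theta\|_{C^{r+1}}\|h_1\|_\sigma\|h_2\|_{-\sigma}\prod_{i\ge3}\|h_i\|_r .
\]
\end{lem}
\begin{proof}
Let $\mathcal Z^\sigma=L^2_zH^\sigma_x$. For $0\le\sigma\le r$, the commutator of $P$ with $(1-\Delta_x)^{\sigma/2}$ maps $\mathcal Z^{\sigma-1}$ to $\mathcal Z^0$. The energy estimate and interpolation then show that $\cT$ is bounded on $\mathcal Z^\sigma$. Since $\cT$ is symmetric, this extends to $|\sigma|\le r$. In \eqref{dW} we may replace $(v_1,0)$ by the flat harmonic field $W(0,v_1)$, whose $\mathcal Z^\sigma$ norm is $O(\|h_1\|_\sigma)$. Now use the product laws $H^r\cdot H^{\pm\sigma}\subset H^{\pm\sigma}$ and $H^\sigma\cdot H^{-\sigma}\subset H^{-r}$. By induction, a derivative of $W$ is bounded in $\mathcal Z^r$, $\mathcal Z^\sigma$, $\mathcal Z^{-\sigma}$ or $\mathcal Z^{-r}$, according as its arguments include neither of $h_1,h_2$, only $h_1$, only $h_2$, or both. The same laws bound each term of $d^nI$.
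\end{proof}

\subsection{The localized momentum}
For a smooth field $a(t,x)$, set
\[
\cL_aU=-J\cP'_aU=(\dv(a\eta),\na(a\cdot v)),\quad T_a(U)=\la\cH'(U),\cL_aU\ra,\quad\Theta_a=\cP_{\p_ta}+T_a .
\]
For constant $a$ and $\curl v=0$ we have $\cL_aU=a\cdot\na U$.

\begin{lem}\label{flux}
On curl-free fields, $T_a$ is a finite sum of functionals as in Lemma~\ref{tame} in which $\theta$ is a first or second space derivative of $a$. For a curl-free $U(t)$, let $R=R(U)$, $D=\p_t+\cL_a$, $L=\cH''(U)-\cP'_a$ and $\dot L=\cH'''(U)DU-\Theta_a''(U)$. Then
\begin{gather}
\tfrac d{dt}\cP_a(U)=\Theta_a(U)+\la\cP_a'U,R\ra,\label{i1}\\
(\p_t-J\cH''(U))\cL_aU=\cL_aR-J\Theta_a'(U),\label{i2}\\
D(DU-R)=JL\,DU-J\Theta_a'(U),\label{i3}\\
[D,JL]=J\dot L,\qquad\tfrac d{dt}\la Lh,h\ra=\la\dot Lh,h\ra+2\la Lh,Dh\ra .\label{i4}
\end{gather}
\end{lem}
\begin{proof}
Compose $\eta$ and the flattened potential with the flow of $a$, change variables in \eqref{H} and differentiate. This expresses $\la\cH'(U),(a\cdot\na\eta,\na(a\cdot v))\ra$ in the required form, with $\theta=\p_ia_k$. The remaining term $\la\cH'(U),(\eta\dv a,0)\ra$ has this form as well. The identities follow from $\cL_aJ=-J\cL_a^*$ and $\cP'_a\cL_a+\cL_a^*\cP'_a=0$, together with $T_a'=\cH''\cL_aU+\cL_a^*\cH'$ and $T_a''=\cH'''\cL_aU+\cH''\cL_a+\cL_a^*\cH''$.
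\end{proof}

\subsection{The linearized operator}
Let $V$ and $Z$ be the horizontal and vertical velocities at the surface. For $h=(\zeta,\na\psi)$, the shape derivative formula \cite{La} gives
\begin{equation}\label{hess}
\la\cH''(U)h,h\ra=\la G[\eta](\psi-Z\zeta),\psi-Z\zeta\ra+\int2\zeta V\cdot\na\psi+(1+Z\dv V)\zeta^2+b\,\mathfrak a\na\zeta\cdot\na\zeta .
\end{equation}
Here $\mathfrak a>0$ is the Hessian of $\sqrt{1+|\cdot|^2}$ at $\na\eta$, and $\la G[\eta]\psi,\psi\ra\simeq\|\na\psi\|_{H^{-1/2}}^2$. Hence $L=\cH''(U)-\cP'_a$ satisfies
\begin{equation}\label{gard}
\la L_+h,h\ra:=\la Lh,h\ra+C\|\zeta\|^2\gtrsim\|h\|_0^2 .
\end{equation}
Let $U\in X^\infty$. Difference quotients and Lemma~\ref{tame} show that $L_+$ is an isomorphism from $X^\sigma$ onto $(X^{-\sigma})^*$ for integers $\sigma\ge0$, hence for all $\sigma\ge0$ by interpolation. Since $\|g\|_{(X^{-\sigma-3/2})^*}\simeq\|Jg\|_\sigma+\|g\|_{(X^0)^*}$, we get the elliptic regularity estimate
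\begin{equation}\label{ell}
\|h\|_{\sigma+3/2}\lesssim\|JLh\|_\sigma+\|h\|_0,\qquad\sigma\ge0 .
\end{equation}

\begin{lem}\label{ess}
Assume that $|x_{i,n}-x_{j,n}|\to\infty$ for $i\ne j$ and that $U_n-\sum_jQ_j(\cdot-x_{j,n})\to0$ in $X^3$. Let $|a_n|\le c_\sharp<c_*$ and $\|\na a_n\|_{L^\infty}\to0$. There is $\kappa>0$ such that, if $h_n$ is bounded in $X^0$ and $h_n(\cdot+x_{j,n})\rightharpoonup0$ for each $j$, then
\[
\la(\cH''(U_n)-\cP'_{a_n})h_n,h_n\ra\ge\kappa\|h_n\|_0^2+o(1).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{tame} we may take $U_n$ equal to the sum. The terms of \eqref{hess} containing $V$ or $Z$ tend to zero, by Lemma~\ref{local} and Rellich's theorem. The other terms define a uniformly coercive form $q_n$. Let $q_0=\cH''(0)$, and let $h_n'$ be the part of $h_n$ with frequencies $|\xi|\le K$. Since $h_n'$ tends to zero in $H^m_{loc}$ around each $x_{j,n}$, Lemma~\ref{local} shows that $(q_n-q_0)(\cdot,h_n')\to0$ in $(X^0)^*$. Thus
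\[
q_n(h_n)\ge2q_n(h_n,h_n')-q_n(h_n')=q_0(h_n')+o(1).
\]
For $h_n'=(\zeta,v)$, the definition of $c_*$ gives
\[
2|\cP_{a_n}(h_n')|\le2\|(1-b\Delta)^{1/2}(a_n\zeta)\|\,\|(1-b\Delta)^{-1/2}v\|\le(c_\sharp/c_*)\,q_0(h_n')+o(1).
\]
Finally $|\cP_{a_n}(h_n)-\cP_{a_n}(h_n')|\lesssim K^{-1/2}\|h_n\|_0^2$, and we take $K$ large.
\end{proof}

In particular, the form $L$ of a solitary wave is coercive on a subspace of finite codimension. It is therefore Fredholm, with finite Morse index. Below, $E^\perp$ is the orthogonal of $E$ for $L$.

\begin{lem}\label{pont}
For each solitary wave there is a finite dimensional $A$-invariant space $E\subset X^\infty$, containing $\ker L$, such that $\la Lh,h\ra\ge0$ on $E^\perp$, with equality only on $E^0=E\cap E^\perp$. For a nondegenerate wave we can require that $E^0=\ker L$ and that the imaginary eigenvalues of $A$ on $E/\ker L$ be semisimple.
\end{lem}
\begin{proof}
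The operator $JL_+$ is skew-adjoint for the scalar product \eqref{gard}, and $A-JL_+$ is bounded. So $A$ generates a group, which preserves $L$ and is unitary on the complexified Pontryagin space $X^0/\ker L$. By Naimark's theorem \cite{Na}, commuting unitary operators on such a space have a common invariant maximal nonpositive subspace $F$. It is finite dimensional, and $L\ge0$ on $F^\perp$. Let $E$ be the real part of the preimage of $F+\bar F$. It lies in the domain of every power of $A$, hence in $X^\infty$ by \eqref{ell}. By the Cauchy--Schwarz inequality, a neutral vector of $E^\perp$ belongs to $E^{\perp\perp}=E$.

Suppose that the wave is nondegenerate, and work in the quotient. The kernel of $A$ is then spanned by $\Xi_1,\Xi_2$. By (N2) and (N3), $L$ is nondegenerate on $\ker(A-i\omega)$ for all real $\omega$. There is no Jordan chain at $i\omega$, because the range of $A-i\omega$ is orthogonal to its kernel. Enlarge each nonzero $F\cap\ker(A-i\omega)$ to a finite dimensional nondegenerate subspace of $\ker(A-i\omega)$, symmetrically under conjugation. Add the root spaces of the eigenvalues outside $i\R$, whose sum is finite dimensional and nondegenerate in any Pontryagin space \cite{Bo}. The result is invariant, nondegenerate and contains $F$. We take for $E$ the real part of its preimage.
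\end{proof}

\section{Interaction of the solitary waves}\label{serr}

Set $M=\sum_jQ_j(x-c_jt-h_j)$. Fix a smooth nonnegative partition of unity $(\chi_j)$ on $\R^d$, such that $\chi_j=1$ near $c_j$ and $\na\chi_j$ has compact support. From now on $\chi_j$ stands for $\chi_j(x/t)$.

\subsection{Decay of a solitary wave}
\begin{lem}\label{decay}
If $d=1$, a solitary wave and its derivatives decay exponentially. If $d=2$, then $\la x\ra^{1-\epsilon}Q\in H^\infty$ for every $\epsilon>0$.
\end{lem}
\begin{proof}
We argue as in \cite{BL}. Let $\Pi$ be the projection on curl-free fields, $L^0=\cH''(0)-\cP'_c$ and $\cG(Q)=\cH'(Q)-\cH''(0)Q$. Then $Q=-(\Pi L^0\Pi)^{-1}\Pi\,\cG(Q)$. The symbol of $\Pi L^0\Pi$ is
\[
\begin{pmatrix}1+b|\xi|^2&-c\cdot\xi/|\xi|\\-c\cdot\xi/|\xi|&\tanh|\xi|/|\xi|\end{pmatrix},
\]
with determinant $\gtrsim\la\xi\ra$ since $|c|<c_*$. If $d=1$, the operator $(1-\Delta)^{-2}(\Pi L^0\Pi)^{-1}\Pi$ has an exponentially decaying kernel, and we take $\varpi=\min(e^{\delta|x|},n)$ with $\delta$ small. If $d=2$, it is a Mikhlin multiplier, and we take $\varpi=\min(\la x\ra^{1-\epsilon},n)$; then $\varpi^2$ is an $A_2$ weight, uniformly in $n$ \cite[Ch.~V]{St}. In both cases
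\[
\|\varpi Q\|\lesssim\|\varpi[Q]_8^2\|\lesssim\|\varpi[Q]_0[Q]_{16}\|.
\]
Since $[Q]_{16}\to0$ at infinity and $\|\varpi[Q]_0\|\lesssim\|\varpi Q\|$, the norm $\|\varpi Q\|$ is bounded independently of $n$. The derivatives are handled by interpolation.
\end{proof}

We have $R(M)=Jg$, with $g=\sum\cH'(Q_j)-\cH'(M)$ and $|g|\lesssim\sum_{i\ne j}[Q_i][Q_j]$. For $d=1$, interpolation gives $\gamma>0$ such that
\begin{equation}\label{err1}
\|R(M)\|_\sigma\le C_\sigma e^{-\gamma t}\qquad\text{for all }\sigma .
\end{equation}
This is enough in that case. Until the end of Section~\ref{sapp} we assume $d=2$.

\subsection{Slowly varying functions}
Let $D_j=\p_t+c_j\cdot\na$ and $\rho_j=(\la x-c_jt\ra^{-2}+t^{-2})^{-1/2}$, so that $\rho_j\simeq\min(\la x-c_jt\ra,t)$. For functions defined for large $t$, we write $f\in\cS_j^p$ and $\lambda\in\cO^p$ if, for all $k$, $\alpha$ and $\epsilon>0$,
\[
\|\rho_j^{|\alpha|}\p_x^\alpha(tD_j)^kf\|\lesssim t^{-p+\epsilon},\qquad|(t\p_t)^k\lambda(t)|\lesssim t^{-p+\epsilon}.
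\]
Let $\cS^p=\sum_j\cS^p_j$. Since $\rho_i\simeq t$ on the support of $\chi_j$ for $i\ne j$, we have $f\in\cS^p$ if and only if $\chi_jf\in\cS_j^p$ for all $j$.

In what follows $Q_j$ and its operators $L_j$, $A_j$ are centred at a point $x_j(t)$ with $x_j-c_jt-h_j\in\cO^1$. Using the frame $x-x_j(t)$ instead of $x-c_jt$ does not change $\cS_j^p$. We set $A_j^0=J(\cH''(0)-\cP'_{c_j})$.

\begin{lem}\label{conormal}
We have $\rho_jQ_j\in\cS^0_j$. Let $f$ be curl-free, with $\|(tD_j)^kf\|_{H^s}\lesssim t^{-p+\epsilon}$ for all $k,s,\epsilon$. If $\rho_jA_jf$ or $\rho_j(D_j-A_j^0)f$ belongs to $\cS_j^p$, then $f\in\cS_j^p$.
\end{lem}
\begin{proof}
We drop the index $j$. The symbol in Lemma~\ref{decay} shows that, for any $h=(\zeta,v)$,
\begin{equation}\label{ell0}
\|\na h\|_{H^s}\lesssim\|A^0h\|_{H^{s+1}}+\|\curl v\|_{H^{s+1}}.
\end{equation}
We bound $\rho^m\na^m(tD_j)^kf$ in all $H^s$, for all $k$, by induction on $m$. The operators are independent of time in the moving frame, so we only write the case $k=0$. Apply \eqref{ell0} to $h=\rho^m\p^\alpha f$, $|\alpha|=m-1$. The curl and the commutators with $\rho^m$ are $O(\rho^{m-1}[\p^\alpha f])$, which is controlled. It remains to bound $\rho^m\p^\alpha A^0f$.

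Under the second hypothesis, this differs from a known term by $\rho^m\p^\alpha D_jf$, which is controlled because $\rho\le t$. Under the first, it differs from a known term by $\rho^m\p^\alpha J(\cH''(Q)-\cH''(0))f$. By Lemma~\ref{local} this is bounded by $\rho^m[Q][\na^mf]\lesssim t^\epsilon\rho^{m-1}[\na^mf]$ and by terms with fewer derivatives on $f$, provided that $\rho Q\in\cS_j^0$.

This last fact follows from the same induction with one more power of $\rho$, applied to $A^0Q=-J\cG(Q)$. It starts from Lemma~\ref{decay}, and the top order term is $\rho^{m+1}[Q][\na^mQ]\lesssim t^\epsilon\rho^m[\na^mQ]$.
\end{proof}

We say that a function has \emph{order} $q$ if the bounds which define $\cS^q$ hold in $L^1$ as well as in $L^2$. Its integral then belongs to $\cO^q$.

\begin{lem}\label{prod}
Let $\mathcal B(f,h)$ be a product of components of $f$ and $h$, or $d^2\cG(U)(f,h)$ with $\cG$ a density and $U\in\cS^0$ bounded in $H^6$. Then $\mathcal B(f,h)$ has order
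\begin{enumerate}
\item[(a)] $p+q$, if $f\in\cS^p$ and $h\in\cS^q$;
\item[(b)] $2$, if $f=\p^\alpha Q_i$ and $h=\p^{\alpha'}Q_j$ with $i\ne j$;
\item[(c)] $p+1$, if $f=Q_i$, $h\in\cS_j^p$, and either $i\ne j$ or $\na h\in\cS_j^{p+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
On the support of $\chi_k$, apply $\p_x^\alpha D_k^n$ by the chain rule and use Lemma~\ref{local}. The weights vary slowly, so they pass inside the brackets $[\cdot]$, and points at distance $\gtrsim t$ contribute exponentially little. We are thus reduced to estimating products.

Sobolev's inequality on balls of radius comparable to $\rho_j$ gives $|h|\lesssim t^{-p+\epsilon}\rho_j^{-1}$ for $h\in\cS_j^p$, and so $|Q_j|\lesssim t^\epsilon\rho_j^{-2}$. This implies (a). Let $\Omega_i=\{|x-c_it|\le\delta t\}$ with $\delta$ small. Then $Q_i=O(t^\epsilon)$ in $L^1\cap L^2(\Omega_i)$, and $Q_i=O(t^{-1+\epsilon})$ in $L^2\cap L^\infty(\Omega_i^c)$. For (b) it remains to note that $|Q_j|\lesssim t^{-2+\epsilon}$ on $\Omega_i$, and symmetrically. For (c) we need $|h|\lesssim t^{-p-1+\epsilon}$ on $\Omega_i$. This is clear if $i\ne j$. Otherwise it follows from $\|h\|_{L^\infty}\lesssim\|h\|^\epsilon\|\na h\|_{H^1}^{1-\epsilon}$, valid on $\R^2$. The weighted derivatives obey the same bounds.
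\end{proof}

Define the momentum defect $\mu_j(U)\in\R^2$ by
\begin{equation}\label{mu}
\mu_j(U)\cdot e=\la\cP'_{\chi_je}U,R(U)\ra=\tfrac d{dt}\cP_{\chi_je}(U)-\Theta_{\chi_je}(U),
\end{equation}
where we used \eqref{i1}. The coefficients of $\Theta_{\chi_je}$ are $O(1/t)$. They are supported in the \emph{far region}, where all $\rho_i\simeq t$, and there $M$ satisfies the bounds of $\cS^1$. Hence $\Theta_{\chi_je}(M)\in\cO^3$. Lemma~\ref{prod} gives $\cP_{\chi_je}(M)-\cP_e(Q_j)\in\cO^2$. We conclude that
\begin{equation}\label{err2}
R(M)=Jg,\qquad g\in\cS^2,\qquad\mu_j(M)\in\cO^3 .
\end{equation}

\section{Construction of an approximate solution}\label{sapp}

\begin{prop}\label{approx}
Let $d=2$ and assume {\rm(N1)} and {\rm(N2)}. For every integer $p\ge2$ there is a curl-free $U_p=\sum_jQ_j(x-x_j(t))+w$, with $x_j-c_jt-h_j\in\cO^1$ and $w\in\cS^2$, such that
\[
R(U_p)=Jg,\qquad g\in\cS^p,\qquad\mu_j(U_p)\in\cO^{p+1}.
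\]
\end{prop}
\begin{proof}
The case $p=2$ is \eqref{err2}. Given $U=U_p$, we construct $U_{p+1}$.

\emph{Step 1. Correction near each wave.} Let $\pi_j=\int_t^\infty\mu_j(U)\in\cO^p$. We look for $w_j\in X^\infty$ and $\beta_j,\lambda_j\in\R^2$ such that
\[
L_jw_j=\chi_jg+\cP'_{\beta_j}Q_j+\lambda_j\cdot\na Q_j\ \text{ in }(X^0)^*,\quad\la w_j,\na Q_j\ra=0,\quad\la w_j,\cP'_eQ_j\ra=\pi_j\cdot e\ \ (e\in\R^2).
\]
Since $\la\cP'_\beta Q_j,\na Q_j\ra=0$, (N1) and the Fredholm alternative determine $\lambda_j$ linearly from $\la\chi_jg,\na Q_j\ra$. Then (N2) determines $\beta_j$. In the frame of $Q_j$ the solution operator is independent of time. So $\beta_j\in\cO^p$, and $w_j\in\cS^p_j$ by \eqref{ell} and Lemma~\ref{conormal}. Moreover $\mu_j(U)\cdot e=\la\cL_{\chi_je}U,g\ra$ and $\cL_{\chi_je}U-\chi_je\cdot\na Q_j\in\cS^2$. Therefore $\lambda_j\in\cO^{p+1}$.

\emph{Step 2. Correction of the far field.} Set
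\[
u_j(t)=\int_t^\infty e^{(t-\tau)J\cH''(0)}D_jw_j(\tau)\,d\tau,\qquad\text{so that}\quad(D_j-A_j^0)u_j=-D_jw_j .
\]
The free group is bounded on each $X^\sigma$ and commutes with translations. Hence $\|D_j^ku_j\|_{H^s}\lesssim t^{-p-k+\epsilon}$. By \eqref{ell0} and the equation, $\na u_j$ satisfies these bounds with $p+1$ in place of $p$. Lemma~\ref{conormal} gives $u_j\in\cS_j^p$ and $\na u_j\in\cS_j^{p+1}$.

\emph{Step 3. The new error.} Let $\xi_j=-\int_t^\infty\beta_j\in\cO^{p-1}$. For $0\le s\le1$ put
\[
Q_j^s=Q_j(x-x_j-s\xi_j),\qquad U^s=\sum_jQ_j^s+w+s\sum_j(w_j+u_j),\qquad U_{p+1}=U^1 .
\]
We have $R(U)=J\big(\sum\cP'_{x_j'-c_j}Q_j+\sum\cH'(Q_j)-\cH'(U)\big)+\p_tw$, and likewise for $U^1$. Also $\p_t(w_j+u_j)=J(\cH''(Q_j)w_j-L_jw_j+\cH''(0)u_j)$. Subtracting and using Step 1, we find $R(U^1)=J\sum_jg_j$, with
\begin{align*}
g_j={}&-\lambda_j\cdot\na Q_j+\cP'_{x_j'+\beta_j-c_j}(Q_j^1-Q_j)+\int_0^1\big(\cH''(U^s)-\cH''(Q_j^s)\big)\xi_j\cdot\na Q_j^s\,ds\\
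&-\int_0^1\big(\cH''(U^s)-\cH''(Q_j)\big)w_j\,ds-\int_0^1\big(\cH''(U^s)-\cH''(0)\big)u_j\,ds .
\end{align*}
Now $x_j'+\beta_j-c_j\in\cO^2$, $Q_j^s-Q_j\in\cS_j^{p-1}$ and $U^s-\sum_iQ_i^s\in\cS^2$. So the first two terms are in $\cS^{p+1}$. The third is in $\cS^{p+1}$ by Lemma~\ref{prod}(a),(b). So are the last two, by Lemma~\ref{prod}(a),(c) and $2p-1\ge p+1$.

\emph{Step 4. The new momentum defect.} Expand $\la\cP'_{\chi_je}U^s,\p_sU^s\ra$, where $\p_sU^s=\sum_i(-\xi_i\cdot\na Q_i^s+w_i+u_i)$. By Lemma~\ref{prod}, all terms are in $\cO^{p+1}$, except possibly $\la\cP'_{\chi_je}Q_i^s,w_i-\xi_i\cdot\na Q_i^s\ra$. In these we may replace $\chi_j$ by $\delta_{ij}$, since the difference vanishes on $\Omega_i$. What is left is $\la\cP'_eQ_j^s,w_j\ra\in\pi_j\cdot e+\cO^{p+1}$. Thus
\[
\cP_{\chi_je}(U^1)-\cP_{\chi_je}(U)\in\pi_j\cdot e+\cO^{p+1}.
\]
In the far region $U^s$ and $\p_sU^s$ satisfy the bounds of $\cS^1$ and $\cS^p$. Hence $\Theta_{\chi_je}(U^1)-\Theta_{\chi_je}(U)\in\cO^{p+2}$. Since $\pi_j'=-\mu_j(U)$, \eqref{mu} gives $\mu_j(U^1)\in\cO^{p+2}$.
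\end{proof}

\section{The nonlinear problem}\label{snl}

Let $U^a=M$ if $d=1$, and $U^a=U_p$ with $p\ge3$ if $d=2$. We use Lemma~\ref{flux} with $a=\sum_jc_j\chi_j$. Then $|a|\le\max|c_j|<c_*$, the derivatives of $a$ are $O(1/t)$, and $\|DU^a\|_\sigma\lesssim t^{-2+\epsilon}$. All estimates are for $t\ge T$, where $T$ is large and may depend on $p$. The constants do not depend on $p$, because every term which depends on $p$ comes with a spare negative power of $t$.

\subsection{Lower-order energy estimate}
Let $U_1,U_2$ satisfy, on some interval,
\begin{equation}\label{close}
\|U_i-U^a\|_5+\|R(U_i)\|_3\le t^{-2}.
\end{equation}
Then $u=U_1-U_2$ solves $\p_tu=J\bar Hu+f$, with $\bar H=\int_0^1\cH''(U_2+su)\,ds$ and $f=R(U_1)-R(U_2)$.

\begin{prop}\label{low}
There are a constant matrix $\Lambda$, a constant $C_0$, time dependent linear maps $u\mapsto\bp\in\R^n$ and norms $\|\cdot\|_*$, and a function $\cE(t)$, such that
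\begin{gather*}
(C_0t)^{-1}\|u\|_0\le\|u\|_*\le C\|u\|_0,\qquad C_0^{-1}\|u\|_*^2\le|\cE|+|\bp|^2\le C_0\|u\|_*^2,\\
|\bp'-\Lambda\bp|\le\kappa\|u\|_*+C\|f\|_0,\qquad|\cE'|\le\kappa\|u\|_*^2+C\|u\|_*\|f\|_0 .
\end{gather*}
The map $\bp$ has a right inverse with $\|u\|_*\le C_0|\bp|$ and $\|u\|_\sigma\le C_\sigma t|\bp|$. Up to sign, the eigenvalues of $\Lambda$ are eigenvalues of the $A_j$.

If $d=2$, then $\kappa=C_0/t$ and the imaginary eigenvalues of $\Lambda$ are semisimple. If $d=1$, then $\kappa$ is any prescribed positive constant, and $\Lambda$, $C_0$, $C_\sigma$ do not depend on it.
\end{prop}
\begin{proof}
Let $E_j$, $E_j^0$ be given by Lemma~\ref{pont}, their elements being centred at $x_j(t)$. Put $L=\bar H-\cP'_a$. By Lemma~\ref{tame}, replacing $\bar H$ by $\cH''(U^a)$ costs $O(t^{-2})$. The letter $\omega$ denotes a function tending to zero if $d=1$, and $C/t$ if $d=2$.

\emph{Step 1. Approximate modes.} For $Y\in E_j^0$, let $\tilde Y=Y$ if $d=1$. If $d=2$, then $Y=e\cdot\na Q_j$ and we let $\tilde Y=\cL_{\chi_je}U^a\in Y+\cS^2$. We claim that
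\begin{equation}\label{modes}
\|(\p_t-J\bar H)\tilde Y+\widetilde{A_jY}\|_0\le\omega^2 .
\end{equation}
For $d=1$ this follows from Lemma~\ref{local}. For $d=2$, by \eqref{i2} we must bound $J\Theta'_\alpha(U^a)$, with $\alpha=\chi_je$. Translation invariance gives
\[
d\Theta_\alpha(U^a)\p_ih=-d\Theta_{\p_i\alpha}(U^a)h-d^2\Theta_\alpha(U^a)(\p_iU^a,h).
\]
In the far region, $U^a=O(t^{-1+\epsilon})$ and $\na U^a=O(t^{-2+\epsilon})$ in $H^4$. So $J\Theta_\alpha'(U^a)=O(t^{-3+\epsilon})$ in $H^{-4}$. It is bounded in every $X^\sigma$ by Lemma~\ref{tame}, and \eqref{modes} follows by interpolation.

\emph{Step 2. Coordinates.} For $Y\in E_j$ let $\ell_Y(h)=\la\chi_jL_jY,h\ra$, where $L_jY$ is the function $\cH''(Q_j)Y-\cP'_{c_j}Y$. Let $\p_th=J\bar Hh+F$, that is, $D_jh=J(\bar H-\cP'_{c_j})h+F$. Up to errors $O(1/t)$ in $H^s$, we have $D_j(\chi_jL_jY)=0$, $J(\chi_jL_jY)=\chi_jA_jY$ and, by Lemma~\ref{local}, $(\cH''(U^a)-\cP'_{c_j})(\chi_jA_jY)=\chi_jL_jA_jY$. Hence
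\begin{equation}\label{ellY}
\tfrac d{dt}\ell_Y(h)=-\ell_{A_jY}(h)+\ell_Y(F)+O(\|h\|_0/t).
\end{equation}
If $Y\in\ker L_j$, then $\ell_Y(h)=O(\|h\|_0/t)$. Indeed $L_jY=0$ if $d=1$. If $d=2$, then $L_j\p_iQ_j=(0,\p_im)$ with $m\in H^\infty$ and $\dv m=0$, and we integrate by parts twice, using $\p_iv=\na v_i$.

Let $\ell$ collect the $\ell_Y$, for $Y$ in bases of the $E_j$ modulo $\ker L_j$. For $Y\in E_j^0$, Lemmas~\ref{local} and~\ref{prod} give
\begin{equation}\label{LY}
\ell(\tilde Y)=O(\omega),\qquad|\la L\tilde Y,h\ra|\lesssim1_{d=1}|\ell(h)|+\omega\|h\|_0 .
\end{equation}
Write $u=u^\perp+\sum y_Y\tilde Y$, where $Y$ runs over bases of the $E_j^0$ and $\la u^\perp,Y\ra=0$ for these $Y$. Set $\ell=\ell(u^\perp)$ and $\cE=\la Lu^\perp,u^\perp\ra$.

\emph{Step 3. Coercivity.} We claim that $\|u^\perp\|_0^2\lesssim|\cE|+|\ell|^2$. Otherwise there are $t_n\to\infty$ and unit vectors $u_n^\perp$ with $\cE\to0$ and $\ell\to0$. Let $\phi_j$ be a weak limit of $u_n^\perp(\cdot+x_j(t_n))$. It belongs to $E_j^\perp$ and is $L^2$-orthogonal to $E_j^0$. Let $h_n=u_n^\perp-\sum\phi_j(\cdot-x_j(t_n))$. By Lemma~\ref{local} and density, $(L-L_j)\phi_j(\cdot-x_j(t_n))\to0$ in $(X^0)^*$. Therefore
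\[
\cE=\sum_j\la L_j\phi_j,\phi_j\ra+\la Lh_n,h_n\ra+o(1).
\]
Lemmas~\ref{ess} and~\ref{pont} give $h_n\to0$ and $\phi_j\in E_j^0$. So $\phi_j=0$ for all $j$, a contradiction.

\emph{Step 4. The differential inequalities.} Let $\Lambda_2$ be the matrix of the $A_j$ on the $E_j^0$, and $\Lambda_1$ the transposed matrix of the $-A_j$ on the $E_j/\ker L_j$. By \eqref{modes},
\[
\p_tu^\perp=J\bar Hu^\perp-\sum(y'-\Lambda_2y)_Y\tilde Y+f+O(\omega^2|y|).
\]
Differentiate the orthogonality conditions, and use \eqref{ellY}, \eqref{LY} and \eqref{i4}. In \eqref{i4}, averaged over $s$, the form $\dot L$ is $O(1/t)$ on $X^0$ by Lemmas~\ref{tame} and~\ref{flux}. With $\varrho=\omega\|u^\perp\|_0+\omega^2|y|+\|f\|_0$ we obtain
\[
|y'-\Lambda_2y|\lesssim\|u^\perp\|_0+\varrho,\qquad|\ell'-\Lambda_1\ell|\lesssim\varrho,\qquad|\cE'|\lesssim\|u^\perp\|_0\,(\varrho+1_{d=1}|\ell|).
\]
Take $\Lambda=\Lambda_1\oplus\Lambda_2$ and $\|u\|_*^2=\|u^\perp\|_0^2+|\bp|^2$. If $d=2$, then $\Lambda_2=0$ and we set $\bp=(\ell,y/t)$. If $d=1$, we set $\bp=(\ell/\theta,\theta y)$ with $\theta\ll\kappa$. This gives the stated inequalities. The right inverse exists because the functionals $L_jY$ are independent and vanish on $E_j^0$.
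\end{proof}

\begin{cor}\label{expuniq}
Let $d=1$ and assume that no $A_j$ has an eigenvalue outside $i\R$. Two solutions which converge exponentially to $M$ in $X^5$ coincide.
\end{cor}
\begin{proof}
For small $\delta>0$, the number $K_0=\sup_{t\ge T}e^{\delta t}\|u\|_*$ is finite. The group $e^{t\Lambda}$ grows polynomially. Integrating from $+\infty$ gives $K_0^2\le C_\delta(\kappa+\kappa^2)K_0^2$, so $K_0=0$ if $\kappa$ is small. For earlier times, apply Gronwall's lemma to $\la\bar Hu,u\ra+C\|\zeta\|^2$, where $\zeta$ is the first component of $u$, and use \eqref{gard}.
\end{proof}

\subsection{Higher-order energy estimate}
\begin{prop}\label{high}
Let $r=\frac32(k+1)$, with $k\ge3$ an integer. Let $U=U^a+u$ be a solution with values in $X^\infty$, such that $\|u\|_r+\|R\|_r\le t^{-2}$, where $R=R(U^a)$. There is a function $\cE_k(t)$ such that
\[
|\cE_k|\lesssim\|u\|_r^2\lesssim|\cE_k|+\|u\|_0^2,\qquad|\cE_k'|\lesssim t^{-1}\|u\|_r^2+\|u\|_r\|R\|_r .
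\]
\end{prop}
\begin{proof}
Let $L=\cH''(U)-\cP'_a$ and $\mathcal A=JL$, and let $\mathcal A^a$ be the same operator at $U^a$. Set
\[
z=Du+R=J\big(\cH'(U)-\cH'(U^a)-\cP'_au\big),\qquad\cE_k=\la L\mathcal A^kz,\mathcal A^kz\ra .
\]
By Lemma~\ref{tame}, $\|z\|_{r-3/2}\lesssim\|u\|_r$ and $\mathcal A^kz=(\mathcal A^a)^{k+1}u+O(\|u\|_r^2)$ in $X^0$. Then \eqref{gard} and \eqref{ell} give $\|u\|_r^2\lesssim|\cE_k|+\|u\|_{r-1}^2$. The first assertion follows by interpolation.

Subtracting the identities \eqref{i3} for $U$ and $U^a$, we get
\[
Dz-\mathcal Az=-\mathcal AR+(\mathcal A-\mathcal A^a)DU^a-J\big(\Theta_a'(U)-\Theta_a'(U^a)\big).
\]
The right side is $O(\|R\|_r+\|u\|_r/t)$ in $X^{r-3/2}$. Next, $DU=z+DU^a-R$ is $O(1/t)$ in $X^{r-3/2}$. By Lemma~\ref{tame}, with $r-\frac32$ in place of $r$, the commutator $[D,\mathcal A]=J\dot L$ maps $X^\sigma$ to $X^{\sigma-3/2}$ with norm $O(1/t)$, for $0\le\sigma\le r-\frac32$. Hence $\|(D-\mathcal A)\mathcal A^kz\|_0\lesssim\|R\|_r+\|u\|_r/t$. We conclude by \eqref{i4}, since $\la Lh,JLh\ra=0$.
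\end{proof}

\subsection{Proof of Theorem~\ref{exist}}
Data $(\eta,\varphi)\in H^\infty\times H^\infty$ with $\inf(1+\eta)>0$ give a unique smooth local solution of \eqref{ww}, in both time directions \cite{ABZ}. By the blow-up criterion of \cite{PN}, it continues and stays smooth as long as $\|U\|_5$ is bounded and $1+\eta$ is bounded below.

Fix $r\ge s+4$ as in Proposition~\ref{high}. Split $\bp=(\bp_-,\bp_+)$, where $\bp_-$ corresponds to the eigenvalues of $\Lambda$ with negative real part. Choose a scalar product for which $(\Lambda\bp_-,\bp_-)\le-\lambda_0|\bp_-|^2$, with $\lambda_0>0$. If $d=1$, let $m(t)=e^{-\delta t}$ with $0<\delta<\min(\gamma,\lambda_0/2)$. If $d=2$, let $m(t)=t^{-K}$ and $p=K+3$. In both cases $\|R(U^a)\|_r\le t^{-2}m$, by \eqref{err1} and Proposition~\ref{approx}.

Let $T_n\to\infty$. Fields with $\varphi\in H^\infty$ are dense in $X^r$. For $|\lambda|\le m(T_n)$ we can therefore choose such data $U(T_n)=U^a(T_n)+u(T_n)$, affine in $\lambda$, with
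\[
\bp(T_n)=(\lambda,0),\qquad\|u(T_n)\|_*\lesssim m(T_n),\qquad\|u(T_n)\|_r\lesssim T_nm(T_n).
\]
Solve backwards, and suppose that on $[t,T_n]$, $t\ge T$,
\begin{equation}\label{boot}
|\bp_-|\le2m,\qquad\|u\|_*\le K_1m,\qquad\|u(\tau)\|_r\le K_2\tau m(\tau).
\end{equation}
On the component $\bp_+$, the group $e^{-\tau\Lambda}$, $\tau\ge0$, is bounded if $d=2$ and grows polynomially if $d=1$. Integrating the inequalities of Propositions~\ref{low} and~\ref{high} gives
\[
\|u(t)\|_*^2\le C(1+\vartheta K_1^2)m^2,\qquad\|u(t)\|_r^2\le C(K_1^2+\vartheta K_2^2)t^2m^2 .
\]
Here $C$ is independent of $K$, $\kappa$, $K_1$, $K_2$. The number $\vartheta$ is as small as we wish if $K$ is large ($d=2$) or $\kappa$ is small ($d=1$), and then $T$ is large. We choose $K_1$, then $K_2$, then $\vartheta$, so that the last two bounds of \eqref{boot} are strictly improved. The solution thus exists and satisfies them as long as $|\bp_-|\le2m$.

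Whenever $|\bp_-|=m$, we have
\[
\tfrac12\tfrac d{dt}\big(|\bp_-|^2/m^2\big)\le-\lambda_0+|m'/m|+C\kappa K_1+o(1)<0 .
\]
Suppose that, for every $\lambda$, $|\bp_-|$ reaches $m$ in $(T,T_n]$, and let $t(\lambda)$ be the largest such time. The solution depends continuously on $\lambda$ in $X^0$, by Proposition~\ref{low} and Gronwall's lemma. By transversality $t(\lambda)$ is continuous. Then $\lambda\mapsto m(T_n)\bp_-(t(\lambda))/m(t(\lambda))$ retracts a ball onto its boundary, which is impossible. So some solution $U_n$ satisfies \eqref{boot} on $[T,T_n]$. If $\bp_-$ is absent, this step is not needed.

A subsequence of $U_n$ converges in $C_{loc}([T,\infty);H^4_{loc})$. By Lemma~\ref{local} the limit $U$ solves \eqref{ham}, and $\|U-U^a\|_r\le K_2tm$. To recover the potential, let $\cH'_1$ be the first component of $\cH'$ and set
\[
\varphi(t)=\sum_j\varphi_j(\cdot-x_j(t))+\int_t^\infty\Big(\cH_1'(U)-\sum_jx_j'\cdot\na\varphi_j(\cdot-x_j)\Big)d\tau ,
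\]
with $x_j=c_jt+h_j$ if $d=1$. Since $\cH_1'(Q_j)=c_j\cdot\na\varphi_j$, the integrand is exponentially small in $H^s$ if $d=1$, and $O(\tau^{-2+\epsilon})$ if $d=2$. We have $\p_t\varphi=-\cH_1'(U)$. The difference $\na\varphi-v$ is independent of $t$ and tends to zero, so it vanishes. The theorem follows, after decreasing $\delta$, since $x_j-c_jt-h_j\in\cO^1$.\qed

\section{Proof of Theorem~\ref{unique}}\label{suniq}

We construct an almost increasing functional which controls the distance to the sum of the waves. Its main part is a weighted momentum, as in the Morawetz inequalities of \cite{AIT}. We need a virial inequality which survives the addition of a large constant $B$ to the weight.

\subsection{The linearized KdV equation}
Let $S=\sech^2X$ and $T=\tanh X$. For small $\theta>0$, let $w=\sech\theta X$, $\phi=B+\tanh\theta X$ and $H^s_w=\{\rho:\,w\rho\in H^s\}$. For $\rho\in H^1_w$ orthogonal to $S$ and $S'$, put
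\begin{equation}\label{kdv}
\dot\rho=\rho'''-4\rho'+12(S\rho)'+\lambda S',
\end{equation}
where $\lambda$ is chosen so that $\la\dot\rho,S'\ra=0$. Then $\la\dot\rho,S\ra=0$ as well.

\begin{lem}\label{miura}
There is $\kappa\in(0,1)$ with the following property. For all small $\theta$ and every $B_0$, there are quadratic forms $q_B(\rho)=\sum q_{ik}\la\rho,e_i\ra\la\rho,e_k\ra$, affine in $B$, with finitely many $e_i\in C_c^\infty$, such that for $|B|\le B_0$, $\rho$ as above and $f=w\rho$,
\begin{gather*}
(1-\kappa)\theta\int(4f^2+3f'^2)+\mathcal K(\rho)\ge0,\\
\mathcal K(\rho):=12\int(\phi S'-\phi'S)\rho^2+2\lambda\int\phi\rho S'+2q_B(\rho,\dot\rho).
\end{gather*}
\end{lem}
\begin{proof}
With $\mathcal B=\p^3-4\p+6\p(S\,\cdot)$, a direct computation gives
\[
(\p-2T)\mathcal B=\big(\p^3-4\p+12\p(S\,\cdot)\big)(\p-2T),\qquad(\p+2T)\mathcal B=(\p^3-4\p)(\p+2T).
\]
Also $(\p-2T)S=2S'$ and $(\p+2T)S=0$. Since $\rho\perp S$, we can write $\rho=(\p-2T)z$, with $z=-S^{-1}\int_X^\infty S\rho$. The map $\rho\mapsto z$ is bounded from $H^s_w$ to $H^{s+1}_w$, uniformly in $\theta\le1$. Let $\tilde\rho=(\p+2T)z$. Then $z-S\int_0^X\tilde\rho/S$ is a multiple of $S$, which is determined by $\rho\perp S'$. Hence $\|f\|_{H^1}\lesssim\|w\tilde\rho\|_{H^1}$, uniformly in $\theta$.

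Along \eqref{kdv}, we have $\dot z=\mathcal Bz+\lambda S/2$, and $\tilde\rho$ has derivative $\tilde\rho'''-4\tilde\rho'$. Moreover $\int\phi\tilde\rho^2=\int\phi\rho^2+q^0(\rho)$, where $q^0(\rho)=-4\int(\phi T)'z^2$. Differentiating this relation gives
\[
\int3\phi'\tilde\rho'^2+(4\phi'-\phi''')\tilde\rho^2=\int3\phi'\rho'^2+(4\phi'-\phi''')\rho^2+\mathcal K^0(\rho),
\]
where $\mathcal K^0$ is $\mathcal K$ with $q^0$ in place of $q_B$. This holds for $z\in C_c^\infty$ and any $\lambda$, hence in general by density. The left side is $\gtrsim\theta\|f\|^2_{H^1}$. The integral on the right is $\theta(1+O(\theta))\int(4f^2+3f'^2)$. It therefore suffices to approximate $q^0(\rho,\dot\rho)$ within $O(\theta^2)\|f\|_{H^1}^2$.

Write $(\phi T)'=(\phi S+\phi'Tw)+k$, with $k=\phi'T(1-w)$. Then
\[
2\int kz\dot z=\int3k'z'^2+(4k'-k'''+6kS'-6k'S)z^2+\lambda kSz=O(\theta^2)\|f\|_{H^1}^2 .
\]
The function $(\phi S+\phi'Tw)/w^2$ decays at infinity, so multiplication by it is compact from $H^2$ to $H^1$. The corresponding part of $q^0$ is thus a compact bilinear form on $H^1_w\times H^{-2}_w$, affine in $B$. By cutting off, mollifying and projecting, we approximate it in that norm, within $\theta^2$, by forms $q_B$ of the required type.
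\end{proof}

\subsection{A virial inequality for one solitary wave}
Fix $\varepsilon$, and let $\nu=\varepsilon/(2\sqrt\beta)$, $\mu=\theta\nu$ and $w=\sech\mu x$. We consider the speeds with $|c-(1+\varepsilon^2)^{-1/2}|\le\varepsilon^3$. Negative speeds are reduced to these by reflection, which changes $B$ into $-B$.

As in \cite{PS}, we use conformal variables. The complex potential of the steady flow, divided by $-c$, maps the fluid conformally onto a strip of width $1$. On the surface it is given by $\alpha(x)=x-\varphi_c(x)/c$. To $u=(\zeta,\p_x\psi)$ we associate $\tilde u=(\tilde\zeta,\tilde v)$, $\tilde v=\tilde\psi'$, defined by
\[
\zeta=\alpha'\,\tilde\zeta\circ\alpha,\qquad\psi-Z\zeta=\tilde\psi\circ\alpha .
\]
We impose
\begin{equation}\label{orth}
\la u,\cP_1'Q_c\ra=0,\qquad\la\tilde\zeta+\tilde v,S'(\nu\,\cdot)\ra=0 .
\end{equation}
We set $\dot u=Au+\lambda(u)\p_xQ_c$, where the linear form $\lambda$ is chosen so that $\dot u$ satisfies the second condition. The first one holds for $\dot u$ automatically.

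\begin{prop}\label{virial}
Let $\theta$ be small, depending on $b$. For every $B_0$ and all small $\varepsilon$ there are quadratic forms $\mathcal I=\cP_{B+\tanh\mu x}+\mathcal R$, $|B|\le B_0$, such that $|\mathcal R(u,u')|\le C_\varepsilon\|wu\|_0\|wu'\|_0$ and
\[
2\mathcal I(u,\dot u)\ge C_\varepsilon^{-1}\|wu\|_0^2\qquad\text{for all $u\in H^6$ satisfying \eqref{orth}.}
\]
The derivatives of $\mathcal R(u,u)$ in $c$ and $B$ are bounded by $C_\varepsilon\|wu\|_{H^2}^2$.
\end{prop}
\begin{proof}
We work with the new unknowns, drop the tildes, and call the conformal variable $x$. The change of unknowns is symplectic and preserves the Dirichlet integral. By \eqref{hess},
\[
\la Lu,u\ra=\la Kv,v\ra+\int\gamma_0\zeta^2-2\gamma_1\zeta v+b\gamma_2\zeta_x^2,
\]
where $K$ has symbol $\tanh\xi/\xi$. Up to composition with $\alpha^{-1}$, the coefficients are $\gamma_1=(c-V)\alpha'$, $\gamma_0=\alpha'+O(\varepsilon^4)$ and $\gamma_2=\alpha'^3+O(\varepsilon^6)$. The equations \eqref{ww} give $Z=O(\varepsilon^3)$ and $V,\varphi_c'=\eta_c+O(\varepsilon^4)$. So, in the variable $X=\nu x$, Theorem~\ref{AK} yields
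\begin{equation}\label{coef}
\frac1{\beta\nu^2}\big(\eta_c,\ V,\ \gamma_0-1,\ \gamma_1-c\big)\longrightarrow(-4S,-4S,4S,8S),\qquad\gamma_2-1=O(\nu^2),
\end{equation}
in every $C^k$ with a fixed exponential weight. Also $(1-c)/(\beta\nu^2)\to2$. The equations and the first condition in \eqref{orth} read
\[
\dot\zeta=-(Kv-\gamma_1\zeta)_x+\lambda\eta_c',\quad\dot v=-\big(\gamma_0\zeta-b(\gamma_2\zeta_x)_x-\gamma_1v\big)_x+\lambda V',\quad\int(V\zeta+\eta_cv)=0 .
\]
Let $\phi=B+\tanh\mu x$, $f=w\zeta$, $h=wv$, and
\[
\mathcal I=\int\phi\zeta v+\mu b\,\la f_x,(1-b\p_x^2)^{-1}h\ra+\nu^{-1}q_B\big(\tfrac12(\zeta+v)(\cdot/\nu)\big).
\]
Since $\alpha-x$ and $\p_c\alpha$ are bounded, this has the stated structure in the original variables.

\emph{Step 1. The reference norm.} Let $\mathcal N^2=\la(\cH''(0)-\cP'_c)(f,h),(f,h)\ra$. Completing the square and using $\xi\coth\xi\le1+\xi^2/3$, we get
\begin{equation}\label{Nn}
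\nu\|f\|+\|f_x\|+\|h-f\|_{H^{-1/2}}\lesssim\mathcal N .
\end{equation}
It suffices to prove $\liminf\nu^{-2}\mathcal I(u,\dot u)>0$ along any sequence with $\varepsilon\to0$ and $\mathcal N^2=\beta\nu$. We may assume that $B$ converges. In the variable $X$, \eqref{Nn} shows that $\zeta$ is bounded in $H^1_w$ and that $v-\zeta\to0$ in $H_w^{-1/2}$. Let $\rho$ be a weak limit of $\zeta$. It is orthogonal to $S$ and $S'$. Add the two equations and use \eqref{coef}. Then $-8\lambda$ converges to the number $\lambda$ of \eqref{kdv}, and
\begin{equation}\label{limdot}
(\beta\nu^3)^{-1}(\dot\zeta+\dot v)\longrightarrow\dot\rho\qquad\text{in distributions.}
\end{equation}

\emph{Step 2. The weighted momentum.} We have $\phi(x)-\phi(y)=w(x)w(y)\sinh\mu(x-y)$. Hence $[\p_xK,\phi]=wk_\mu w$, where $k_\mu$ has symbol $\operatorname{Im}\tanh(\xi+i\mu)=\mu(1+O(\mu^2))\sech^2\xi$. Integrating by parts, we find that the derivative of $\int\phi\zeta v$ is
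\begin{multline}\label{vir}
\tfrac12\la k_\mu h,h\ra+\int(\phi\gamma_1'-\phi'\gamma_1)\zeta v+\tfrac12\int\big(\phi'\gamma_0-\phi\gamma_0'-b(\phi''\gamma_2)'\big)\zeta^2\\
+\tfrac b2\int(3\phi'\gamma_2-\phi\gamma_2')\zeta_x^2+\lambda\int\phi(\eta_c'v+V'\zeta).
\end{multline}

\emph{Step 3. The second term of $\mathcal I$.} The pair $(f,h)$ satisfies the equations with $\gamma_0=\gamma_2=1$, $\gamma_1=c$, $\lambda=0$, up to an error $O(\theta+o(1))\mathcal N$ in $H^{-1/2}\times H^{-2}$. This follows from \eqref{Nn}, since the commutators with $w$ are $O(\mu)$ and the coefficients vary by $O(\nu^2)$. For the commutator with $\p_xK$, write $w^{-1}=\frac12(e^{\mu x}+e^{-\mu x})$ and shift the symbol by $\pm i\mu$. By \eqref{Nn} again, $\p_x(1-b\p_x^2)^{-1}(h,f)$ is $O(\mathcal N)$ in the dual space $H^{1/2}\times H^2$. The derivative of the second term is therefore
\[
\tfrac\mu2\big(\la mKh,h\ra-2b\|f_x\|^2+O(\theta+o(1))\mathcal N^2\big),\qquad m(\xi)=\frac{2b\xi^2}{1+b\xi^2}.
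\]
Adding the part of \eqref{vir} with $\gamma_0=\gamma_2=1$, $\gamma_1=c$, $\lambda=0$, we obtain $\frac\mu2(\mathcal Q+O(\theta+o(1))\mathcal N^2)$, where
\[
\mathcal Q=\|f\|^2+b\|f_x\|^2-2c\la f,h\ra+\la nh,h\ra,\qquad n(\xi)=\sech^2\xi+m(\xi)\frac{\tanh\xi}\xi .
\]
The constant in $O(\theta)$ depends only on $b$.

Comparison of Taylor series gives $s(12+s^2)\ge(12-s^2)\sinh s$ for $s\ge0$. With $s=2|\xi|$ and $b\ge\frac13$, this implies $n(\xi)\ge\tanh\xi/\xi$. So $\mathfrak q:=\mathcal Q/(\beta\nu)\ge1$. Minimizing $\mathcal Q$ in $h$ leaves the nonnegative symbol $1+b\xi^2-c^2/n(\xi)$. For $\xi=\nu k$, it equals $\beta\nu^2(4+3k^2+o(1))$, locally uniformly in $k$. By weak lower semicontinuity,
\[
\liminf\mathfrak q\ge\int\big(4(w\rho)^2+3(w\rho)_X^2\big)\,dX .
\]

\emph{Step 4. Conclusion.} Divide by $\beta\nu^2/2$. The terms of \eqref{vir} involving $\gamma_2-1$ tend to zero. For small $\theta$, the coefficients of the other remaining terms decay faster than $w^2$. By \eqref{coef}, \eqref{limdot} and Rellich's theorem, their sum with the derivative of the third term of $\mathcal I$ converges to $\mathcal K(\rho)$. Lemma~\ref{miura} now gives
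\[
\frac4{\beta\nu^2}\,\mathcal I(u,\dot u)\ge\theta\mathfrak q-C\theta^2+\mathcal K(\rho)+o(1)\ge\theta(\kappa-C\theta)+o(1).
\]
The right side has a positive limit when $\theta$ is small.
\end{proof}

\subsection{End of the proof}
Let $U$ be as in Theorem~\ref{unique}. Interpolation in $c$ shows that $\p_cQ_c$ decays exponentially. We fix $\theta$ so small that $Q_c$, $\p_cQ_c$ and their space derivatives are $O(w^2)$. By interpolation, the assumed convergence holds in $H^{18}$.

\emph{Step 1. Modulation.} The Jacobian of \eqref{orth} with respect to the position and the speed is triangular. It is invertible by Theorem~\ref{AK} and \eqref{coef}. For large $t$ we can thus write
\[
U=\sum_jQ_j+u,\qquad Q_j=Q_{\sigma_j(t)}(\cdot-x_j(t)),
\]
where $u$ satisfies \eqref{orth} around each wave, $\sigma_j\to c_j$, $x_j-y_j\to0$ and $u\to0$ in $H^{18}$. Let $\mu_j$ correspond to $\varepsilon_j$, and set $w_j=\sech\mu_j(x-x_j)$ and $\mathcal V_j=\cH''(Q_j)-\cH''(0)$. Then
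\begin{equation}\label{equ}
\p_tu=J\cH'(u)+\sum_j\big(J\mathcal V_ju+(x_j'-\sigma_j)\p_xQ_j-\sigma_j'\p_cQ_j\big)+F,
\end{equation}
and Lemma~\ref{local} gives $|F|+|\p_xF|\lesssim\sum_j[Q_j]_6[u]_6^2+\sum_{i\ne j}[Q_i]_6[Q_j]_6$. Differentiating \eqref{orth}, we obtain
\begin{equation}\label{modul}
|\sigma_j'|+|x_j'-\sigma_j-\lambda_j(u)|\lesssim\sum_i\|w_iu\|_{H^6}^2+\sum_{i\ne k}e^{-\gamma|x_i-x_k|}
\end{equation}
for some $\gamma>0$, with $|\lambda_j(u)|\lesssim\|w_ju\|_0$. In particular $x_j'\to c_j$, and the last sum is $O(e^{-\gamma t})$ with a new $\gamma$.

\emph{Step 2. The functional.} Let $a=\sum_j\tanh\mu_j(x-x_j)$. Near the $j$-th wave, $a-\tanh\mu_j(x-x_j)$ is exponentially close to $s_j=\sum_{i\ne j}\operatorname{sign}(c_j-c_i)$. For a constant $\Gamma$, let $\mathcal I_j$ and $\mathcal R_j$ be the forms of Proposition~\ref{virial}, centred at $x_j$, with $c=\sigma_j$ and $B=\Gamma\sigma_j+s_j$. Define
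\[
\mathcal F=\Gamma\Big(\cH(u)+\frac12\sum_j\la\mathcal V_ju,u\ra\Big)+\cP_a(u)+\sum_j\mathcal R_j(u,u),\qquad\mathfrak n=\sum_j\|w_ju\|_0^2 .
\]
Since $\|Q_j\|_3=O(\varepsilon_j^{3/2})$, Lemma~\ref{tame} shows that the bracket is $\gtrsim\|u\|_0^2$. Also $|\cP_a(u)|\le CN\|u\|_0^2$. We can therefore fix $\Gamma$, depending only on $N$ and $b$, and then $\varepsilon^*$ by Proposition~\ref{virial} with $B_0=\Gamma+N$, so that
\begin{equation}\label{Flow}
\mathcal F\ge\|u\|_0^2-C\mathfrak n .
\end{equation}

We differentiate $\mathcal F$ using \eqref{equ}. The only term of \eqref{equ} which is not localized near the waves is $J\cH'(u)$. It contributes nothing to $\cH(u)$. It contributes $T_a(u)$ to $\cP_a(u)$, and the coefficients of $T_a$ are $O(\sum w_j^2)$ by Lemma~\ref{flux}. So every term of $\mathcal F'$ is localized, and those which couple two waves are $O(e^{-\gamma t})$.

The quadratic terms near the $j$-th wave form the derivative, along the linear flow $\dot u$, of
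\[
\tfrac\Gamma2\la\cH''(Q_j)u,u\ra+\cP_{s_j+\tanh\mu_j(x-x_j)}(u)+\mathcal R_j(u,u)=\tfrac\Gamma2\la L_ju,u\ra+\mathcal I_j(u,u).
\]
The first term on the right is conserved by this flow, and Proposition~\ref{virial} applies to the second. By Lemma~\ref{local} and \eqref{modul}, the other terms are bounded by a multiple of
\[
e^{-\gamma t}+\sum_j\Big(\int w_j^2[u]_6^3+\|w_ju\|_0\,\|w_j[u]_6^2\|+\|w_ju\|_{H^6}^3\Big).
\]
Let $[u]_-(x)=\|e^{-\delta_0\la\cdot-x\ra}u\|_{H^{-1/2}}$. For $\varepsilon^*$ small we have $\mu_j\ll\delta_0$, so that $\|w_j[u]_-\|\lesssim\|w_ju\|_0$. Interpolation between $H^{-1/2}$ and $H^{39/2}$, where $u$ is bounded, gives $[u]_6\lesssim[u]_-^{27/40}$ and $\|w_ju\|_{H^6}\lesssim\|w_ju\|_0^{27/40}$. Since $\frac{27}{40}>\frac23$ and $u\to0$, the sum above is $o(\mathfrak n)$. Hence, for some $\kappa>0$ and large $t$,
\begin{equation}\label{mono}
\mathcal F'\ge\kappa\mathfrak n-Ce^{-\gamma t}.
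\end{equation}

\emph{Step 3. Exponential convergence.} Since $\mathcal F\to0$, \eqref{mono} shows that $I(t)=\int_t^\infty\mathfrak n$ is finite and that $\mathcal F+\kappa I\le Ce^{-\gamma t}$. With \eqref{Flow} this gives
\[
\|u\|_0^2+\kappa I\le-CI'+Ce^{-\gamma t}.
\]
Thus $I$ decays exponentially. Integrating once more, so does $\int_t^\infty\|u\|_0^2$. As $\|u\|_0^2$ is Lipschitz in time, it decays exponentially too, and so does $\|u\|_{H^6}$ by interpolation. By \eqref{modul}, $\sigma_j\to c_j$ and $x_j-c_jt\to h_j$ exponentially, for some $h_j$. Therefore $U$ converges exponentially in $X^5$ to $\sum_jQ_{c_j}(\cdot-c_jt-h_j)$. Corollary~\ref{expuniq} applies by Theorem~\ref{AK}, and it completes the proof.\qed

\end{document}
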